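\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\roman*)},wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\AP}{\mathcal{AP}}
\newcommand{\parith}{p^{\mathrm{AP}}}
\newcommand{\e}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title[The error term in polynomial subword complexity]{The optimal error exponent for polynomial subword complexity of automatic sequences}
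\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Konieczny and M\"ullner proved that an automatic sequence with effective alphabet size $r$ contains $r^\ell\exp(o(\ell))$ words of length $\ell$ along polynomials of degree at most $d$. We replace $o(\ell)$ with $O(\ell^\alpha\log^{C}\ell)$, where $\alpha<1$ is read off from the automaton and does not depend on $d$, and we show that this exponent is best possible for every value of $\alpha$. We also let $d$ grow with $\ell$. In a prime power base, and for sequences whose complexity is not maximal, the formula $r^\ell\exp(o(\ell))$ holds if and only if $d=o(\ell)$. In every other base it can fail already for $d$ of size $\ell/\log\ell$.
\end{abstract}

\maketitle

\section{Introduction}

An automatic sequence has only $O(\ell)$ subwords of length $\ell$; see \cite{AS} for this and other basic facts. Many more words can appear if one reads the sequence along arithmetic progressions. For a sequence $a$ over a finite alphabet $\Omega$, Avgustinovich, Fon-Der-Flaass and Frid \cite{AFF} introduced the \emph{arithmetical subword complexity}
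\[
\parith_a(\ell)=\#\big\{(a(n+im))_{i=0}^{\ell-1} : n\ge0,\ m\ge1\big\}.
\]
It is linear for the paperfolding sequence and equals $2^\ell$ for the Thue--Morse sequence \cite{AFF}. Words with other rates of growth were constructed by Frid \cite{Frid06} and, between polynomial and exponential growth, by Salimov \cite{Salimov}. Konieczny and M\"ullner \cite{KM} also consider the \emph{polynomial subword complexity}
\[
p_a^{\le d}(\ell)=\#\big\{(a(P(i)))_{i=0}^{\ell-1} : P\in\RR[x],\ \deg P\le d,\ P(\NN_0)\subseteq\NN_0\big\}.
\]

Deshouillers, Drmota, M\"ullner, Shubin and Spiegelhofer \cite{DDMSS} showed that $p_a^{\le d}$ is subexponential when $a$ is synchronising. The exponential growth rate for a general $k$-automatic sequence was found in \cite{KM}. Let $\AP_k$ be the family of sets of integers $n$ obtained by prescribing finitely many initial and final base-$k$ digits of $n$, a residue class for the number of digits, and a residue class for $n$ to a modulus coprime to $k$. The \emph{effective alphabet size} of $a$ is
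\[
r=r(a)=\max_{R\in\AP_k}\ \min_{Q\in\AP_k,\ Q\subseteq R}\#a(Q),
\]
and \cite[Thm.\ A]{KM} states that for each fixed $d\ge1$,
\begin{equation}\label{eq:KM}
r^\ell\le\parith_a(\ell)\le p_a^{\le d}(\ell)\le r^\ell\exp(o(\ell)).
\end{equation}
A remark in that paper indicates that $o(\ell)$ can be improved to $O(\ell^\eta)$ for some $\eta=\eta(a,d)<1$.

We ask how large the error in \eqref{eq:KM} can really be, and how quickly $d$ may grow before \eqref{eq:KM} breaks down. Throughout, the \emph{minimal automaton} of $a$ reads the most significant digit first and ignores leading zeros. We write $S$ for its set of states and $\delta_w\colon S\to S$ for the map induced by a word $w$.

\begin{definition}\label{def:alpha}
A word $w$ is \emph{good} for $a$ if $\#\delta_w(S)$ is as small as possible, and \emph{bad} otherwise. Put
\[
N(t)=1+\#\{\text{bad words of length at most }t\}.
\]
The \emph{synchronisation exponent} of $a$ is $\alpha=\alpha(a)=\lim_{t\to\infty}t^{-1}\log_kN(t)$.
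\end{definition}

Bad words form a regular language, and none of them has a good subword. By the Perron--Frobenius theorem the limit exists and can be computed from the automaton, $0\le\alpha<1$, and
\begin{equation}\label{eq:N}
N(t)\ll (t+1)^{O(1)}k^{\alpha t}.
\end{equation}
Growth rates of a similar kind govern the amorphic complexity of substitutions \cite{FG,GK}.

\begin{example}
\begin{enumerate}
\item For a synchronising sequence, the good words are the synchronising words.
\item The Thue--Morse, Rudin--Shapiro and period-doubling sequences have $\alpha=0$.
\item The indicator of the integers with no ternary digit $1$ has $\alpha=\log2/\log3$.
\end{enumerate}
\end{example}

Our main result bounds the error in terms of $\alpha$, uniformly in the degree.

\begin{alphatheorem}\label{thm:A}
Let $a$ be a $k$-automatic sequence with effective alphabet size $r$ and synchronisation exponent $\alpha$, and let $\omega$ be the number of distinct prime factors of $k$.
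\begin{enumerate}
\item There is a constant $C=C(a)$ such that for all $d,\ell\in\NN$ with $D:=d^\omega\le\ell$,
\[
r^\ell\le\parith_a(\ell)\le p_a^{\le d}(\ell)\le r^\ell\exp\big(CD^{1-\alpha}\ell^\alpha\log^C(3\ell/D)\big).
\]
\item If $\alpha=0$, then $p_a^{\le d}(\ell)\le r^\ell\ell^{O_{a,d}(1)}$ for all $d\ge1$ and $\ell\ge2$.
\end{enumerate}
\end{alphatheorem}

For comparison, the computation sketched in \cite[Sec.\ 4.1]{KM} for synchronising sequences gives at best $\eta=1-(1-\alpha)/(d+2)$. This is never below $2/3$ and tends to $1$ as $d$ grows.

A polynomial factor is needed in (ii), as the period-doubling sequence shows. For $\alpha>0$ the exponent in (i) cannot be lowered, even for arithmetic progressions.

\begin{alphatheorem}\label{thm:B}
Let $k\ge2$. The synchronisation exponents of $k$-automatic sequences are dense in $[0,1]$. If $\alpha$ is one of them, $0<\beta<\alpha$ and $r\in\NN$, then there is a $k$-automatic sequence $a$ with $r(a)=r$ and $\alpha(a)=\alpha$ such that
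\[
\parith_a(\ell)\ge r^\ell\exp(\ell^\beta)\quad\text{for all large }\ell.
\]
\end{alphatheorem}

The construction also shows that intermediate growth occurs among automatic sequences.

\begin{corollary}\label{cor:intermediate}
For all $0<\beta<\gamma<1$ there is a primitive synchronising automatic sequence $a$ with $\exp(\ell^\beta)\le\parith_a(\ell)\le\exp(\ell^\gamma)$ for all large $\ell$.
\end{corollary}

By Theorem \ref{thm:A}, the estimate \eqref{eq:KM} holds whenever $d=o(\ell^{1/\omega})$. The next result limits how far this range can be extended. If $a$ takes only $r$ values, then $p_a^{\le d}(\ell)=r^\ell$ for every $d$, so this case has to be excluded.

\begin{alphatheorem}\label{thm:C}
\begin{enumerate}
\item Let $a$ be an automatic sequence which takes more than $r=r(a)$ values. For each $\kappa>0$ there is $c>0$ such that $p_a^{\le d}(\ell)\ge r^\ell\exp(c\ell)$ for all large $\ell$ and all $d\ge\kappa\ell$.
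\item If $k$ is not a prime power, then there are a $k$-automatic sequence $a$ with $r(a)=1$ and a constant $c>0$ such that $p_a^{\le d}(\ell)\ge\exp(c\ell)$ for all large $\ell$ and all $d\ge\ell/\log\ell$.
\end{enumerate}
\end{alphatheorem}

Together, Theorems \ref{thm:A} and \ref{thm:C} determine the exact range of degrees in prime power bases.

\begin{corollary}
Let $k$ be a prime power, let $a$ be a $k$-automatic sequence which takes more than $r=r(a)$ values, and let $d\colon\NN\to\NN$. Then
\[
p_a^{\le d(\ell)}(\ell)=r^\ell\exp(o(\ell))\quad\text{if and only if}\quad d(\ell)=o(\ell).
\]
The same statement is false for every $k$ that is not a prime power.
\end{corollary}

\begin{remark}
Theorem \ref{thm:B} shows that $\alpha$ is the best exponent for the class of sequences with given $r$ and $\alpha$. An individual sequence can have a smaller error, and we do not determine it. We also make no claim that the factor $D^{1-\alpha}$ is optimal. When $\omega\ge2$, the validity of \eqref{eq:KM} for $d$ between $\ell^{1/\omega}$ and $\ell/\log\ell$ remains open.
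\end{remark}

\subsection*{Notation}
We write $\NN=\{1,2,\dots\}$, $\NN_0=\NN\cup\{0\}$ and $[n]=\{0,\dots,n-1\}$. The set of words over the digits $\Sigma_k=[k]$ is $\Sigma_k^*$. A word $w$ has length $|w|$ and represents the integer $[w]_k$, while $(n)_k$ is the expansion of $n$ with no leading zeros. Implicit constants may depend on $a$ and $k$. They are independent of $d$, $\ell$ and the polynomial under consideration unless we say otherwise.

\section{Preliminaries}

\subsection{Automata}
The states of the minimal automaton are the distinct functions $y\mapsto a([xy]_k)$, $x\in\Sigma_k^*$. Hence $\delta_u=\delta_v$ if and only if $a([xuy]_k)=a([xvy]_k)$ for all words $x,y$. In this case we write $u\sim v$. Let $\im w=\delta_w(S)$, and let $\ker w$ be the partition of $S$ into the fibres of $\delta_w$. The first two parts of the following lemma are standard facts about the minimal ideal of a finite semigroup.

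\begin{lemma}\label{lem:good}
\begin{enumerate}
\item If $w$ has a good subword $u$, then $w$ is good. If $u$ is a prefix of $w$ then $\ker w=\ker u$, and if it is a suffix then $\im w=\im u$.
\item A word $w$ is good if and only if for each word $x$ there is $j\ge1$ with $w(xw)^j\sim w$. In this case $j$ can be any multiple of $(\#S)!$.
\item If $a,b$ are $k$-automatic, then the sequence $(a,b)$ has synchronisation exponent $\max(\alpha(a),\alpha(b))$.
\item Let $K=k^e$ and identify $\Sigma_K$ with $\Sigma_k^e$. A word that is bad in base $K$ is bad in base $k$, and $\alpha(a)$ is the same in both bases.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\#\im w\le\#\im u$, so equality holds. If $u$ is a prefix then $\ker u$ refines $\ker w$, and if $u$ is a suffix then $\im w\subseteq\im u$. Now compare cardinalities.

(ii) If $w$ is good, then $\delta_{xw}$ maps $\im w$ onto $\im wxw=\im w$, and so permutes this set. For the converse, let $x$ be good.

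(iii) By (ii), a word is good for $(a,b)$ exactly when it is good for both $a$ and $b$.

(iv) The first assertion follows from (ii). Suppose that $w\in\Sigma_k^*$ has, for each residue of $|w_2|$ modulo $e$, a factorisation $w=w_1gw_2$ with $g\in\Sigma_K^*$ good in base $K$. Given words $x,y,z$, choose one in which $e$ divides $|w_2z|$. We have
\[
w(xw)^{ej}=w_1g(x'g)^jw_2,\qquad\text{where }x'g=(w_2xw_1g)^e\text{ and }x'\in\Sigma_K^*.
\]
Pad $yw_1$ with leading zeros and apply (ii) in base $K$. This gives $a([yw(xw)^{ej}z]_k)=a([ywz]_k)$ for some $j$ depending only on $a$ and $K$, so $w$ is good in base $k$. Thus every word of length at least $e$ that is bad in base $k$ becomes bad in base $K$ after fewer than $e$ digits are removed from each end. The two exponents therefore agree.
\end{proof}

By \eqref{eq:KM}, $r(a)$ is also unchanged when $k$ is replaced with a power.

\subsection{Effective alphabet size}
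Call a pair $(h,m)\in\NN^2$ \emph{admissible} if $k^m\equiv1\bmod h$. For such a pair,
\[
\phi_{h,m}(w)=([w]_k\bmod h,\ |w|\bmod m)
\]
is a homomorphism from $\Sigma_k^*$ to the group of order $hm$ with multiplication $(c,t)(c',t')=(ck^{t'}+c',t+t')$. Let $Z_{h,m}$ be the set of words sent to the identity. Fix an admissible pair $(h,m)$ for which $\{\delta_z:z\in Z_{h,m}\}$ has the fewest elements, and put $\phi=\phi_{h,m}$. If $(h',m')$ is admissible, $h\mid h'$ and $m\mid m'$, then $Z_{h',m'}\subseteq Z_{h,m}$, and so by minimality
\begin{equation}\label{eq:stable}
\text{for each }z\in Z_{h,m}\text{ there is }z'\in Z_{h',m'}\text{ with }z'\sim z.
\end{equation}

We define the \emph{type} of a word $w$ as the triple $(\ker w,\im w,\phi(w))$. There are finitely many types, and the type of $w$ tells us whether $w$ is good. For primitive automata, \cite[Sec.\ 4.1]{KM} describes $r(a)$ through minimal images and residue classes, building on \cite{Mullner}. Recording the kernel as well allows us to treat all automata at once.

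\begin{proposition}\label{prop:type}
As $w$ ranges over the good words of a given type, $a([w]_k)$ takes at most $r(a)$ values.
\end{proposition}

\begin{proof}
Fix a good word $w$ and write $w1=0^ju$, where $u$ begins with a non-zero digit. Let $R\in\AP_k$ consist of those $n$ for which $(n)_k$ begins with $u$, ends with $w$, and satisfies $\phi(0^j(n)_k)=\phi(w)$. Let $w'$ have the same type as $w$. It suffices to show that $a$ takes the value $a([w']_k)$ on every $Q\in\AP_k$ with $Q\subseteq R$.

Take a large $n\in Q$ and split $0^j(n)_k=xy$ near the middle. Then $x$ begins with $w$, $y$ ends with $w$, and $[xzy]_k\in Q$ for all $z\in Z_{h',m'}$, for a suitable admissible pair with $h\mid h'$ and $m\mid m'$. Put $s=hm\cdot(\#S)!$ and $z=x^{s-1}w'y^{s-1}$. Since $\phi(w')=\phi(x)\phi(y)$, we have $z\in Z_{h,m}$.

Lemma \ref{lem:good}(ii) gives $x^{s+1}\sim x$ and $y^{s+1}\sim y$. Hence $\delta_{x^s}$ keeps every state in its class of $\ker x=\ker w'$, and $\delta_{y^s}$ fixes every element of $\im y=\im w'$. Consequently $xzy=x^sw'y^s\sim w'$. With $z'$ as in \eqref{eq:stable}, the integer $[xz'y]_k$ lies in $Q$ and $a([xz'y]_k)=a([w']_k)$.
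\end{proof}

We will also use the lower bound of \cite{KM} in the form in which it is proved there.

\begin{proposition}[{\cite[Sec.\ 3]{KM}}]\label{prop:KM}
Let $b$ be $k$-automatic and let $R\in\AP_k$. Suppose that $b(Q)=b(R)$ for all $Q\in\AP_k$ with $Q\subseteq R$. Then every word over $b(R)$ occurs in $b$ along an arithmetic progression.
\end{proposition}

In \cite{KM} the set $R$ is chosen so that $\#b(R)=r(b)$, but the argument makes no use of this.

\subsection{Integer-valued polynomials}
Let $\Delta f(x)=f(x+1)-f(x)$. Every $f\colon\NN_0\to\ZZ$ satisfies $f(x)=\sum_n\Delta^nf(0)\binom xn$. In particular, the integer-valued polynomials of degree at most $d$ are the integer combinations of $\binom x0,\dots,\binom xd$, and they give at most $h^{d+1}$ sequences modulo $h$. The next lemma is the usual estimate behind Mahler's theorem; see \cite{Robert}.

\begin{lemma}\label{lem:mahler}
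Let $A$ be a power of a prime $p$, let $e\ge1$, and let $f\colon\NN_0\to\ZZ$ have period $A$. Then some integer-valued polynomial of degree less than $eA$ equals $f$ on $[eA]$ and is congruent to $f$ modulo $p^e$ on $\NN_0$.
\end{lemma}

\begin{proof}
We have $\Delta^Af(x)\equiv f(x+A)-f(x)=0\bmod p$, and $\Delta^Af/p$ again has period $A$. So $p^e$ divides $\Delta^nf$ for $n\ge eA$, and $\sum_{n<eA}\Delta^nf(0)\binom xn$ is as required.
\end{proof}

Let $P\in\QQ[x]$ be non-constant, of degree at most $d$. Call a residue class $c+p^s\ZZ$ \emph{regular} if every root $\zeta\in\overline{\QQ}_p$ of $P'$ satisfies $|\zeta-c|_p>p^{2-s}$. This does not depend on the representative $c$. Both parts of the next lemma are classical. The first goes back to Boole and Loomis \cite{Loomis}, and the second is a form of the $p$-adic Rolle theorem \cite{Robert}.

\begin{lemma}\label{lem:poly}
\begin{enumerate}
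\item For $\lambda>0$ we have $\meas\{x\in\RR:|P''(x)/P'(x)|>\lambda\}\ll d/\lambda$.
\item For each $s\ge0$, all but at most $p^2d$ classes modulo $p^s$ are regular. If $x,y$ lie in a regular class $c+p^s\ZZ$, then $|P(x)-P(y)|_p=|P'(c)|_p|x-y|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $\RR$ we have $P''(x)/P'(x)=\sum_\zeta\operatorname{Re}\frac1{x-\zeta}$, where $\zeta$ runs over the complex roots of $P'$. If no root is real, this is the Hilbert transform of $\sum_\zeta|\operatorname{Im}\zeta|/|x-\zeta|^2$, whose integral is at most $\pi d$. The claim then follows from the weak type $(1,1)$ inequality. In general, perturb the real roots and apply Fatou's lemma.

(ii) Each root makes at most $p^2$ classes irregular. For a regular class, factorising $P'$ gives $P'(c+z)=P'(c)\sum_nb_nz^n$ with $b_0=1$ and $|b_n|_p\le p^{n(s-2)}$. Therefore
\[
P(x)-P(y)=P'(c)\sum_{n\ge0}b_n\frac{(x-c)^{n+1}-(y-c)^{n+1}}{n+1}.
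\]
The first term of the sum is $x-y$. The term with index $n\ge1$ has absolute value at most $(n+1)p^{-2n}|x-y|_p\le\frac12|x-y|_p$, and the ultrametric inequality finishes the proof.
\end{proof}

\section{Lower bounds}

Here we prove Theorems \ref{thm:B} and \ref{thm:C}. We use Theorem \ref{thm:A} freely, since its proof in Section \ref{sec:upper} does not depend on this section.

\subsection{Arithmetic progressions}
Let $K$ be a power of $k$, and let $F\ge2$ be an integer with $3F<K$. For $f\in[F]$, we call the digit $3f$ \emph{plain}, the digit $3f+1$ \emph{marked}, and the digit $3f+2$ a \emph{separator}. All other digits, among them $K-1$, are \emph{resets}.

Given $n$, delete from $(n)_K$ the last reset, if there is one, and everything before it. In what remains, consider the pieces enclosed between two consecutive separators. Put $b(n)=1$ if in some piece the marked digits, read in order, form a word $x_1x_1x_2x_2\cdots x_sx_s$, and put $b(n)=0$ otherwise. This sequence is computed by a finite automaton in which each reset leads to the initial state, so it is synchronising and primitive. Let $c(n)\in\ZZ/r\ZZ$ be the number of digits $K-1$ in $(n)_K$, taken modulo $r$.

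As in the study of Thue--Morse type sequences \cite{AFF,Frid03}, we build complicated progressions by combining simple ones.

\begin{proposition}\label{prop:example}
The sequence $a=(b,c)$ satisfies
\[
\log\big(\parith_a(\ell)/r^\ell\big)\gg\ell^{\log_KF}\quad\text{for large }\ell,
\]
and $\log_KF\le\alpha(a)\le\log_K(3F)$.
\end{proposition}

\begin{proof}
Call a tuple $(w(i))_{i\in[\ell]}$ of words of equal length \emph{linear} if $[w(i)]_K=n+im$ for some $n,m\ge0$, and \emph{increasing} if moreover $m\ge1$. A coordinatewise concatenation of linear tuples is linear, and it is increasing if one of the factors is.

Let $K^t<\ell\le K^{t+1}$, and let $E$ be the set of $i<K^t$ all of whose digits $i_0,\dots,i_{t-1}$ are plain. Then $\#E=F^t\gg\ell^{\log_KF}$. For $j\in[t]$ and $i\in[\ell]$, let $v_j(i)$ be the expansion of $i+K^j$, padded to length $t+2$. If $i\in E$, this word has one marked digit, namely $i_j+1$, and its other digits are plain. For $z\in E$ and $Z\subseteq E$ form the concatenations
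\[
y_z(i)=2\,v_0(i)\,(z_0+1)\cdots v_{t-1}(i)\,(z_{t-1}+1),\qquad
y_Z(i)=(K-1)\Big(\prod_{z\in Z}y_z(i)\Big)2.
\]
These tuples are linear. For $i\in E$, the marked digits of $y_z(i)$ come in equal pairs exactly when $i=z$. Thus
\begin{equation}\label{eq:shatter}
b([x\,y_Z(i)]_K)=1_Z(i)\qquad\text{for all }i\in E\text{ and }x\in\Sigma_K^*.
\end{equation}

Next, the vectors $(c([x(i)]_K))_{i\in[\ell]}$ arising from increasing tuples are closed under addition, so they form a subgroup of $(\ZZ/r\ZZ)^\ell$. Let $1\le s\le\ell$, and consider the tuple with $[x(i)]_K=K^j-s+i$ for a large $j$. Passing from $j$ to $j+1$ adds the indicator of $[s]$ to the vector. Hence the subgroup is all of $(\ZZ/r\ZZ)^\ell$.

For each $Z$, the increasing tuples $(x(i)y_Z(i))_i$ therefore realise all $r^\ell$ words in the coordinate $c$. By \eqref{eq:shatter} we get $\parith_a(\ell)\ge r^\ell2^{\#E}$.

Every word containing a reset is good for $b$, and every word is good for $c$. Lemma \ref{lem:good} now gives $\alpha(a)\le\log_K(3F)$. Each member of $\AP_k$ contains another on which $b$ is constant, obtained by prolonging the prescribed suffix with a reset, so $r(a)\le r$. The inequality $\alpha(a)\ge\log_KF$ then follows from Theorem \ref{thm:A}.
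\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} and Corollary \ref{cor:intermediate}]
For large $K$, the interval $[\log_KF,\log_K(3F)]$ can be placed inside any given open subinterval of $(0,1)$. This proves the density statement. With $r=1$ and Theorem \ref{thm:A}, it also proves the corollary.

Now let $a_0$ be $k$-automatic with $\alpha(a_0)=\alpha>\beta$, and place the interval inside $(\beta,\alpha)$. Put $b_0(n)=1$ if $(n)_k$ is bad for $a_0$, and $b_0(n)=0$ otherwise. If $g$ is good for $a_0$, then $b_0([x1gy]_k)=0$ for all $x,y$. It follows that $w$ is bad for $b_0$ exactly when $b_0([xwy]_k)=1$ for some $x,y$. So every word that is bad for $a_0$ is bad for $b_0$, and every word that is bad for $b_0$ consists of zeros followed by a word that is bad for $a_0$. Hence $\alpha(b_0)=\alpha$.

By Lemma \ref{lem:good}(iii), the sequence $a=(b,c,b_0)$ has exponent $\alpha$. Proposition \ref{prop:example} gives $\parith_a(\ell)\ge r^\ell\exp(\ell^\beta)$ for large $\ell$, whence $r(a)\ge r$ by \eqref{eq:KM}. Finally, $r(a)\le r$, because each member of $\AP_k$ contains one on which both $b$ and $b_0$ are constant.
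\end{proof}

\subsection{Degree proportional to the length}
By a \emph{box} we mean a set
\begin{equation}\label{eq:box}
\{n\ge n_1 : n\equiv c\bmod q,\ \log_kn\in I+m_1\ZZ\},
\end{equation}
where $n_1,q,m_1\in\NN$ and $I$ is a non-empty open interval. Every box contains a member of $\AP_k$, and every member of $\AP_k$ contains a box. The image of a box under a map $n\mapsto u+vn$, with $u\in\NN_0$ and $v\in\NN$, contains a box.

\begin{proof}[Proof of Theorem \ref{thm:C}(i)]
We may assume that $\kappa\le1$, and we let constants depend on $\kappa$. By the definition of $r$, there are a set $\Theta$ of size $r$ and a box $U$, as in \eqref{eq:box}, such that the set of values of $a$ on every box inside $U$ is $\Theta$. Choose $n_0$ with $a(n_0)\notin\Theta$. Fix a small $\eta>0$, depending on $U$, and a large integer $G$. Let $Z\subseteq G\ZZ\cap[0,\ell/G)$.

We first construct an integer-valued polynomial $W$ of degree at most $\kappa\ell/3$ which vanishes on $Z$, and an integer $M\ge1$, such that
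\begin{equation}\label{eq:W}
W(i)\equiv1\bmod q\qquad\text{and}\qquad|W(i)/M-1|<\eta
\end{equation}
for all $i$ in a set $J\subseteq[\ell]$ with $\#([\ell]\setminus J)\le C\#Z$. Here $C$ is independent of $\ell$ and $Z$.

For each prime power $p^e$ exactly dividing $q$, let $A$ be the least power of $p$ with $A\ge\ell/G$. Apply Lemma \ref{lem:mahler} to the indicator of the complement of $Z+A\ZZ$. The resulting polynomial vanishes on $Z$, has degree less than $ep\ell/G\le\kappa\ell/3$, and is congruent to $1$ modulo $p^e$ at all but $O(\#Z)$ points of $[\ell]$. By the Chinese remainder theorem, an integer combination $W_1$ of these polynomials is congruent to $1$ modulo $q$ at all but $O(\#Z)$ points of $[\ell]$.

Next take an odd $\nu\in[\kappa\ell/7,\kappa\ell/6]$, let $T_\nu$ be the Chebyshev polynomial, and put
\[
H(x)=\Big(\frac{T_\nu(x/\ell)}{\nu x/\ell}\Big)^2\in\QQ[x].
\]
Then $H(0)=1$, and $0\le H(x)\le49/(\kappa x)^2$ for $0<|x|\le\ell$. Since $G$ is large, the off-diagonal entries in each row of the matrix $(H(z-z'))_{z,z'\in Z}$ add up to at most $1/2$. So there are rationals $c_z$ with $|c_z|\le2$ for which $W_2(x)=1-\sum_{z\in Z}c_zH(x-z)$ vanishes on $Z$. We have $\sum_{i<\ell}|W_2(i)-1|\ll\#Z$, and hence $|W_2(i)-1|<\eta/2$ for all but $O(\#Z)$ points $i\in[\ell]$. Now $W=W_1+MW_2$ is as required, if $M$ is a large multiple of the denominators of the coefficients of $W_2$.

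Let $I'$ be the middle third of $I$, and let $V$ be the box of all large $n$ with $n\equiv c-n_0\bmod q$ and $\log_k(M^2n)\in I'+m_1\ZZ$. As $\eta$ is small, \eqref{eq:W} gives $n_0+W(i)^2V\subseteq U$ for all $i\in J$. Consider the $k$-automatic sequence
\[
b(n)=\big(a(n_0+W(i)^2n)\big)_{i\in J},
\]
and choose $R\in\AP_k$ with $R\subseteq V$ and $\#b(R)$ minimal. Each set $n_0+W(i)^2R$, $i\in J$, contains a box inside $U$, so each coordinate of $b$ takes all values in $\Theta$ on $R$. By Proposition \ref{prop:KM}, for every $\theta\in\Theta^J$ there are $u\ge0$ and $v\ge1$ such that the $i$-th coordinate of $b(u+iv)$ is $\theta_i$ for all $i\in J$. The polynomial
\[
P(x)=n_0+W(x)^2(u+vx)
\]
maps $\NN_0$ to $\NN_0$ and has degree at most $\kappa\ell$. It satisfies $a(P(i))=\theta_i$ for $i\in J$, and $a(P(i))\notin\Theta$ for $i\in Z$.

Finally, let $Z$ range over the sets of size $s=\floor{\e\ell}$, where $\e>0$ is small. There are at least $(\e G^2)^{-s}$ of them, and each yields at least $r^{\ell-Cs}$ words. In any such word, the positions of the letters outside $\Theta$ form a set of size at most $Cs$ which contains $Z$. A given word thus arises from at most $2^{Cs}$ sets $Z$, and
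\[
p_a^{\le d}(\ell)\ge r^\ell\big(\e G^2(2r)^C\big)^{-s}.
\]
It remains to choose $\e$ so that $\e G^2(2r)^C\le1/2$.
\end{proof}

\subsection{Bases with at least two prime factors}
Modulo powers of two different primes, a polynomial can imitate functions with coprime periods. A single digit can record both functions, and the automaton can then combine them.

\begin{proof}[Proof of Theorem \ref{thm:C}(ii)]
Let $p_1\ne p_2$ be primes dividing $k$. Choose a power $K$ of $k$ such that the exact powers $K_1,K_2$ of $p_1,p_2$ dividing $K$ are at least $20$. The \emph{colour} of a digit $x\in\Sigma_K$ is $\floor{4x/K}\in[4]$. Put $a(n)=1$ if $(n)_K$ has a digit of colour $2$ or $3$ and the last such digit has colour $2$. Otherwise put $a(n)=0$. This sequence is synchronising, so $r(a)=1$.

Let $\ell$ be large, $d=\lceil\ell/\log\ell\rceil$ and $J=\floor{\ell^{1/4}}$. For $1\le j\le J$, let $A_j$ be the largest power of $p_1$ not exceeding $d/(K(J+1-j))$. Let $B$ be the largest power of $p_2$ not exceeding $d/(KJ)$. Then
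\begin{equation}\label{eq:AB}
A_1\mid A_2\mid\dots\mid A_J,\qquad A_jB\ge\ell,\qquad\sum_{j<J}A_j\gg d\log J\gg\ell.
\end{equation}

Suppose that $f_j,g_j\colon\NN_0\to\NN_0$ have periods $A_j$ and $B$ respectively, and that $f_j+g_j\le3$, for $1\le j\le J$. We claim that there is a polynomial $P$ of degree at most $d$, with $P(\NN_0)\subseteq\NN_0$, such that the $j$-th digit of $P(i)$ from the right has colour $f_j(i)+g_j(i)$ for all $i$ and all $j\le J$. To see this, consider
\[
\Phi_1(i)=(K/K_1)^J\sum_{j=1}^JK_1^{j-1}\xi_j(i),\qquad\xi_j(i)\in[K_1].
\]
The fractional part $\{\Phi_1(i)/K^j\}$ depends only on $\xi_1(i),\dots,\xi_j(i)$, and it runs through a coset of $K_1^{-1}\ZZ/\ZZ$ as $\xi_j(i)$ varies. We can therefore choose $\xi_1,\xi_2,\dots$ in turn, with $\xi_j$ of period $A_j$, so that
\[
\{\Phi_1(i)/K^j\}\in\tfrac14f_j(i)+\big[\tfrac1{20},\tfrac1{10}\big).
\]
By Lemma \ref{lem:mahler}, $\xi_j$ is congruent modulo $K_1^{J+1-j}$ to an integer-valued polynomial of degree at most $d$. Hence $\Phi_1$ is congruent to such a polynomial modulo $K^J$. Construct $\Phi_2$ from $K_2$ and the $g_j$ in the same way, and take $P\equiv\Phi_1+\Phi_2\bmod K^J$ with non-negative coefficients in the basis $\binom xn$. Then
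\[
\{P(i)/K^j\}\in\tfrac14(f_j(i)+g_j(i))+\big[\tfrac1{10},\tfrac15\big).
\]
The $j$-th digit from the right is $\floor{K\{P(i)/K^j\}}$, so the claim follows.

For $j<J$, define a graph on $\ZZ/B\ZZ$ by joining distinct residues that differ by $uA_j$ for some $0<|u|<\ell/A_j$. Its degrees are at most $2\ell/A_j$. For $j=1,\dots,J-1$ in turn, greedily pick an independent set $G_j$ of the $j$-th graph among the residues not yet used, taking at least a proportion $A_j/(3\ell)$ of them. The proportion never used is at most $\exp(-\sum_{j<J}A_j/(3\ell))$, which is bounded away from $1$ by \eqref{eq:AB}. So the union $H$ of the sets $H_j=\{i\in[\ell]:i\bmod B\in G_j\}$ has size $\gg\ell$. Since $G_j$ is independent and $A_jB\ge\ell$, the elements of $H_j$ are distinct modulo $A_j$.

Given $Z\subseteq H$ and $j<J$, let $f_j$ be the indicator of $(Z\cap H_j)+A_j\ZZ$, and let $g_j$ be the indicator of the residue classes in $G_j$. Put $f_J=3$ and $g_J=0$. For $i\in[\ell]$ and $j<J$ we have $f_j(i)+g_j(i)\le2$, with equality exactly when $i\in Z\cap H_j$. The polynomial given by the claim thus satisfies $a(P(i))=1_Z(i)$ on $[\ell]$, and $p_a^{\le d}(\ell)\ge2^{\#H}$.
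\end{proof}

\section{Upper bound}\label{sec:upper}

The first two inequalities in Theorem \ref{thm:A}(i) are part of \eqref{eq:KM}, so only the upper bounds need proof. Constant polynomials contribute at most $\#\Omega$ words. Let $P$ be non-constant, of degree at most $d$, with $P(\NN_0)\subseteq\NN_0$. For $i\in[\ell]$, let $w_i$ be the expansion of $P(i)$ padded with leading zeros to length $t$. Here $t$ is a multiple of the integer $m$ fixed in Section 2.2, and is sufficiently large in terms of $P$ and $\ell$.

In view of Proposition \ref{prop:type}, we have to count the possible sequences of types of the $w_i$ and to control the indices for which $w_i$ is bad. Kernels are determined by leading digits, and images by trailing digits. In Sections 4.1--4.3 we assume that $D=d^\omega\le\ell$ and write
\[
X=\ell/D,\qquad L=\log(3X),\qquad T=\floor{\log_kX}.
\]

\subsection{Leading digits}

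\begin{lemma}\label{lem:leading}
The longest common prefix of $w_i$ and $w_{i+1}$ is good for all but $O(DL\,N(T))$ indices $i\in[\ell-1]$.
\end{lemma}

\begin{proof}
Let $U=\{x\in[0,\ell]:|P''(x)|<|P'(x)|\}$. Both $U$ and $[0,\ell]\setminus U$ are unions of $O(D)$ intervals. By Lemma \ref{lem:poly}(i), the latter set has measure $O(D)$, and
\[
\int_U|P''/P'|\ll\int_0^1\min(\ell,D/\lambda)\,d\lambda\ll DL.
\]
So we can cut $U$ into $O(DL)$ intervals $I$ of length at most $X$ with $\int_I|P''/P'|\le\log2$. All but $O(DL)$ of the segments $[i,i+1]$ lie inside one of these intervals.

Fix an interval $I$ containing such a segment, and consider only the segments inside $I$. On $I$, the derivative $P'$ has constant sign and varies by a factor of at most $2$. Hence the differences $|P(i+1)-P(i)|$ lie in $[\mu,2\mu]$ for some integer $\mu\ge1$. Let $k^j\le\mu<k^{j+1}$. The integers $y_i=\floor{P(i)/k^j}$ are strictly monotone and lie in an interval of length $O(X)$. Thus $\floor{y_i/k^T}$ takes $O(1)$ values, and we discard the $O(1)$ indices at which it changes.

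For each remaining $i$, the longest common prefix of $w_i$ and $w_{i+1}$ has the form $vu$, where $v$ is the padded expansion of $\floor{y_i/k^T}$ and $|u|<T$. The digit following a given prefix changes monotonically, so each word $vu$ arises from at most $k-1$ indices. If $vu$ is bad then so is $u$. Therefore $I$ contributes $O(N(T))$ exceptions.
\end{proof}

\subsection{Trailing digits}
For each prime $p\mid k$, let $s_p\ge0$ be least with $p^{s_p}\ge d$, and put $q_0=\prod_{p\mid k}p^{s_p}\ge D$. Let $\mathcal F$ consist of the singletons in $[\ell]$ and the sets $[\ell]\cap(c+q\ZZ)$, where $q<\ell$ is a multiple of $q_0$ dividing a power of $k$. Since $q/q_0<X$, there are $O(L^\omega)$ such moduli, and so $\#\mathcal F\ll\ell L^\omega$. Note that $\mathcal F$ does not depend on $P$.

\begin{lemma}\label{lem:trailing}
The set $[\ell]$ can be partitioned into $O(DL^\omega N(T))$ members of $\mathcal F$, on each of which $\im w_i$ is constant.
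\end{lemma}

\begin{proof}
For a prime $p\mid k$, start with the $O(d)$ classes modulo $p^{s_p}$. In each of $\lceil\log_pX\rceil$ rounds, split every irregular class into $p$ classes. By Lemma \ref{lem:poly}(ii), this partitions $\ZZ$ into $O(dL)$ classes, each of which is regular or has modulus at least $p^{s_p}X$. The common refinement of these $\omega$ partitions consists of $O(DL^\omega)$ classes $c+q\ZZ$, with $0\le c<q$ and $q_0\mid q$. If $q\ge\ell$, the class meets $[\ell]$ in at most one point. It remains to split each class with $q<\ell$ into $O(N(T))$ suitable parts.

Such a class is an intersection of regular classes, one for each $p\mid k$. Put $f(u)=P(c+qu)$ and $g=|f(1)-f(0)|$. By Lemma \ref{lem:poly}(ii), we have $g\ge1$ and
\[
|f(u)-f(u')|_p=|g(u-u')|_p\qquad\text{for all }u,u'\in\ZZ\text{ and }p\mid k.
\]
Let $n_j=k^j/\gcd(g,k^j)$. It follows that all values of $f$ are congruent modulo $k^j/n_j$, and that
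\[
f(u)\equiv f(u')\bmod k^j\quad\Longleftrightarrow\quad u\equiv u'\bmod n_j.
\]
Thus a class of $u$ modulo $n_j$ determines the word formed by the last $j$ digits of $f(u)$. Call the class \emph{$j$-bad} if this word is bad.

Put $T_j=\floor{\log_kn_j}\le j$. The residues $f(u)\bmod k^j$ of distinct classes are at least $k^j/n_j>k^{j-T_j-1}$ apart. So at most $k$ of the corresponding words have the same prefix of length $T_j$. Prefixes of bad words are bad, and hence
\begin{equation}\label{eq:badclasses}
\#\{j\text{-bad classes}\}\le k\cdot\#\{\text{bad words of length }T_j\}.
\end{equation}

We have $n_0=1$, $n_j\mid n_{j+1}\mid kn_j$ and $n_j\to\infty$. Moreover, $n_{j+1}\ge2n_j$ whenever $n_j>1$. Begin with the last $j$ for which $n_j=1$. As long as $n_j<X$, split each $j$-bad class into at most $k$ classes modulo $n_{j+1}$, and increase $j$ by one. During this process $T_j\le T$, and each value of $T_j$ occurs $O(1)$ times. By \eqref{eq:badclasses}, we end with $O(N(T))$ classes.

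Each of them corresponds to a class of $i=c+qu$ modulo some $qn_j$. Either the words $w_i$ in this class share a good suffix, and so have the same image, or $qn_j\ge DX=\ell$, and the class meets $[\ell]$ in at most one point.
\end{proof}

\subsection{General case}

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
Put $E=DL^\omega N(T)$. We use the fact that a set of size $M$ has at most $(3\max(M/n,1))^n$ subsets of size at most $n$. Since $\ell L^\omega/E\le X$, there are $\exp(O(EL))$ ways to choose $O(E)$ elements of $[\ell]$ or of $\mathcal F$ and to give each of them one of $O(1)$ labels.

By Lemmas \ref{lem:leading} and \ref{lem:good}(i), the sequence $(\ker w_i)_i$ changes its value $O(E)$ times, and only $O(E)$ of the words $w_i$ are bad. By Lemma \ref{lem:trailing}, the sequence $(\im w_i)_i$ is described by $O(E)$ labelled members of $\mathcal F$. Since $m\mid t$, there are at most $h^{d+1}$ possibilities for $(\phi(w_i))_i$. As $P$ varies, we therefore see at most $\exp(O(EL))$ sequences of types.

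Fix one of them. By Proposition \ref{prop:type}, there are at most $r$ choices for $a(P(i))$ at each index of good type. At each of the $O(E)$ other indices there are at most $\#\Omega$ choices. Consequently
\[
p_a^{\le d}(\ell)\le r^\ell\exp\big(O(DL^{\omega+1}N(T))\big).
\]
By \eqref{eq:N} we have $N(T)\ll X^\alpha L^{O(1)}$, and $DX^\alpha=D^{1-\alpha}\ell^\alpha$.
\end{proof}

\subsection{Exponent zero}
Suppose now that $\alpha=0$ and $\ell\ge2$, and allow constants to depend on $d$. By \eqref{eq:N}, the bad words form a regular language of polynomial growth. Every such language is a finite union of sets $x_0y_1^*x_1\cdots y_n^*x_n$, where the $x_j$ and $y_j$ are words and the $y_j$ are non-empty \cite{SYZS}. Replace $k$ with $k^e$, where $e$ is a common multiple of all the lengths $|y_j|$. By Lemma \ref{lem:good}(iv), there is then a constant $c$ such that every bad word has fewer than $c$ \emph{changes}, that is, pairs of adjacent distinct digits. So it suffices to locate the first few and the last few changes in each $w_i$.

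Call a subset of $\NN_0$ \emph{thin} if it is covered by $O(1)$ intervals of length $O(\log\ell)$. For an integer $x\ne0$, let $\nu_k(x)$ be the largest $j$ with $k^j\mid x$.

\begin{lemma}\label{lem:thin}
Let $v_1,\dots,v_n$ be integers, with $n=O(1)$. Let $V$ be the set of non-zero sums $\sum_jc_jv_j$ with integer coefficients $|c_j|\le\ell^{O(1)}$. Then the sets $\{\nu_k(x):x\in V\}$ and $\{\floor{\log_k|x|}:x\in V\}$ are thin, uniformly in $v_1,\dots,v_n$.
\end{lemma}

\begin{proof}
By Cramer's rule, any $n+1$ elements of $V$ satisfy a non-trivial linear relation with integer coefficients of size $\ell^{O(1)}$. Multiplication by a non-zero coefficient changes both $\nu_k(x)$ and $\log_k|x|$ by $O(\log\ell)$. Suppose that the $n+1$ values of $\nu_k$ were pairwise more than $C\log\ell$ apart, for a large constant $C$. Then the non-zero term of the relation with the least $\nu_k$ could not cancel. So a maximal $(C\log\ell)$-separated set of values has at most $n$ elements. For the logarithms, argue in the same way with the largest term.
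\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
Fix $i\in[\ell]$ for the moment. Write $P(i)=\sum_{j\ge0}x_jk^j$ with $x_j\in\Sigma_k$, and put $x_{-1}=0$ and $\e_j=x_{j-1}-x_j$. Then
\begin{equation}\label{eq:changes}
(k-1)P(i)=\sum_{j\in\Gamma_i}\e_jk^j,\qquad\Gamma_i=\{j\ge0:\e_j\ne0\}.
\end{equation}
For each $J\in\Gamma_i$ we have
\begin{equation}\label{eq:detect}
\nu_k\Big(\sum_{j\ge J}\e_jk^j\Big)=J,\qquad k^{J-1}\le\Big|\sum_{j\le J}\e_jk^j\Big|\le k^{J+1}.
\end{equation}
Only the lower bound for $J\ge1$ needs comment. The sum in question equals $(k-1)\sum_{j<J}x_jk^j-x_Jk^J$. This is at least $(k-1-x_J)k^{J-1}$ if $x_{J-1}>x_J$, and at most $-x_Jk^{J-1}$ if $x_{J-1}<x_J$.

We claim that, for each fixed $n$, the $n$ smallest elements of all the sets $\Gamma_i$ together form a thin set. This is trivial for $n=0$. Suppose that it holds for $n$, and let $e_1,e_2,\ldots\in\NN_0$ be the left endpoints of the $O(1)$ covering intervals. Remove the $n$ lowest terms from \eqref{eq:changes}. What remains is a combination of the integers $P(0),\Delta P(0),\dots,\Delta^dP(0)$ and $k^{e_1},k^{e_2},\dots$, with integer coefficients of size $\ell^{O(1)}$. Lemma \ref{lem:thin} and \eqref{eq:detect} now give the claim for $n+1$. Removing the highest terms instead proves the same for the $n$ largest elements.

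Hence there is a thin set $\Lambda\subseteq[t]$ of digit positions which contains $0$ and $t-1$, and which contains $\{j-1,j\}\cap\NN_0$ whenever $j$ is among the $c+1$ smallest or the $c+1$ largest elements of some $\Gamma_i$. We may take $\Lambda$ to be a union of $O(1)$ intervals, separated by gaps. Record the following data, in order from left to right:
\begin{itemize}
\item for each interval, its length and the digits of all the $w_i$ in it;
\item for each gap, of length $n$ say, the maps $\delta_{x^n}$ for $x\in\Sigma_k$.
\end{itemize}

There are $O(1)$ possibilities for each gap. For the intervals we use a hyperplane count, as in \cite{DDMSS}. The digits of $w_i$ in the positions $[s,s+n)$ are given by
\[
\Big\lfloor\sum_{j=0}^d\theta_j\binom ij\Big\rfloor\bmod k^n,\qquad\text{where }\theta_j=k^{-s}\Delta^jP(0)\bmod k^n\in[0,k^n).
\]
Since $k^n\le\ell^{O(1)}$, these digits are determined, for all $i\in[\ell]$, by the position of $\theta\in\RR^{d+1}$ relative to $\ell^{O(1)}$ fixed hyperplanes. Such an arrangement has $\ell^{O(1)}$ faces. Altogether, the data take $\ell^{O(1)}$ values.

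Let $w_i'$ be obtained from $w_i$ by overwriting each gap with copies of the digit just to its right. Define $w_i''$ in the same way, using the digit just to the left. The data determine $\delta_{w_i'}$ and $\delta_{w_i''}$. If $\#\Gamma_i\le c+1$, which is the case when $w_i$ is bad, then $w_i=w_i'=w_i''$. Otherwise $w_i$ shares a suffix with $w_i'$ and a prefix with $w_i''$, each of which has at least $c$ changes and is therefore good. In both cases $\im w_i=\im w_i'$ and $\ker w_i=\ker w_i''$.

The data, together with the sequence $P(i)\bmod h$, thus determine the type of every $w_i$, and also the value $a(P(i))$ whenever $w_i$ is bad. By Proposition \ref{prop:type}, at most $r^\ell$ words are compatible with this information. Hence $p_a^{\le d}(\ell)\le r^\ell\ell^{O(1)}$.
\end{proof}

\end{document}
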